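\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{proposition}{Proposition}

\title{Pleba\'nski complex and the Hodge Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Linearising the equations for a hyper-K\"ahler triple of 2-forms gives the
Pleba\'nski complex $TM\to S\to E\otimes\Lambda^1\to E$. Krasnov and Shaw showed
that this complex is elliptic and that it encodes the linearised Einstein
equations. They also combined its operators into one that squares to
$\pm\Delta$ and splits into two Dirac operators. We give short proofs of all
three theorems. Ellipticity is a count of ranks, and the Einstein equations
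come from one integration by parts. The splitting follows from the quaternion
relations and one formula for the codifferential. The square is then read off
from the Hodge Laplacian, without composing any operators. The argument is exact
on every hyper-K\"ahler 4-manifold, flat or not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The deformation theory of instantons on a 4-manifold \cite{AHS} is modelled on
the elliptic complexes $\Lambda^0\to\Lambda^1\to\Lambda^2_\pm$. Folding these at
the middle term gives the operators
\begin{equation}\label{Dpm}
\cD_\pm:\Lambda^0\oplus\Lambda^2_\pm\to\Lambda^1,\qquad
\cD_\pm(f,\beta)=df+d^\dagger\beta,
\end{equation}
where $d^\dagger$ is the codifferential. They are twisted Dirac operators, and
they square to the Hodge Laplacian $\Delta=dd^\dagger+d^\dagger d$. Krasnov and
Shaw \cite{KS} found a gravitational counterpart of this picture. The purpose of
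this paper is to prove their three theorems by elementary manipulations of
differential forms.

We first recall the setting \cite{Pl,BK}. A triple of 2-forms on a 4-manifold
$M$ is {\bf perfect} if $\Sigma^i\wedge\Sigma^j=2\delta^{ij}v$ for a volume form
$v$. It determines a Riemannian metric with volume form $v$, for which the
$\Sigma^i$ span $\Lambda^2_+$. It also determines 1-forms $A^i$, by the first of
the Pleba\'nski equations
\begin{equation}\label{pleb}
d\Sigma^i+\epsilon^{ijk}A^j\wedge\Sigma^k=0,\qquad
dA^i+\tfrac12\epsilon^{ijk}A^j\wedge A^k=\Psi^{ij}\Sigma^j .
\end{equation}
The metric is Ricci-flat exactly when the second equation holds with $\Psi$
symmetric and tracefree.

From now on we fix a perfect triple with $d\Sigma^i=0$. Then $A=0$ and $\Psi=0$,
the $\Sigma^i$ are parallel, and the metric is hyper-K\"ahler. Let $E=\R^3$, and
let $S\subset E\otimes\Lambda^2$ be the tangent space at $\Sigma$ to the perfect
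triples. We use the same symbol for a bundle and its sections. The Pleba\'nski
complex is
\begin{equation}\label{complex}
TM\xrightarrow{\ d_1\ }S\xrightarrow{\ d_2\ }E\otimes\Lambda^1
\xrightarrow{\ d_3\ }E,
\end{equation}
with the operators defined by
\begin{equation}\label{ops}
(d_1\xi)^i=d(\xi\lrcorner\Sigma^i),\qquad
d\sigma^i+\epsilon^{ijk}(d_2\sigma)^j\wedge\Sigma^k=0,\qquad
(d_3a)^i\,v=\epsilon^{ijk}\Sigma^j\wedge da^k .
\end{equation}

\begin{theorem}\label{A}
The sequence \eqref{complex} is an elliptic complex.
\end{theorem}

The second theorem involves adjoints. All our inner products are integrals of
pointwise non-degenerate symmetric forms. Adjoints are formal, so $M$ need not
be compact. On $TM\cong\Lambda^1$ and on $E$ we use the metric, and on
$E\otimes\Lambda^1$ the indefinite inner product
\begin{equation}\label{ip-a}
\langle a,b\rangle=\int_M\epsilon^{ijk}\Sigma^i\wedge a^j\wedge b^k .
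\end{equation}

\begin{theorem}\label{B}
For any inner product on $S$, the linearisation of the Einstein equations
\eqref{pleb} is $d_2^*d_2\sigma=0$.
\end{theorem}

The third theorem is the central result of \cite{KS}. It uses two algebraic maps
$\Phi:E\otimes\Lambda^1\to\Lambda^1$ and
$J:E\otimes\Lambda^1\to E\otimes\Lambda^1$, given in \eqref{maps}, and the
half-spin bundles $S_\pm$.

\begin{theorem}\label{C}
There is a positive definite inner product on $S$ for which the operator
\begin{equation}\label{Dt}
\tilde D=\begin{pmatrix}
\frac1{\sqrt2}(d_1^*-\Phi d_2)&-\Phi d_3^*\\[3pt]
d_2&\frac1{\sqrt2}Jd_3^*\end{pmatrix}:\
S\oplus E\to TM\oplus(E\otimes\Lambda^1)
\end{equation}
is elliptic and has the following properties.
\begin{itemize}
\item There are bundle isomorphisms $T_1,T_2$ with
$T_2\tilde DT_1=D_4\oplus D_{12}$, where
\[
D_4:\Lambda^0\oplus E\to\Lambda^1,\qquad
D_{12}:E\oplus{\rm Sym}^2_0(\Lambda^1)\to E\otimes\Lambda^1
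\]
are given by \eqref{D4} and \eqref{D12}. These are the twisted Dirac operators
\[
S_+\otimes S_+\to S_-\otimes S_+,\qquad
S_-\otimes S_-\otimes S_+^2\to S_+\otimes S_-\otimes S_+^2 .
\]
\item $\tilde D^*\tilde D=\pm\Delta$. The sign is minus on the summand of
$S\oplus E$ corresponding to $D_4$, and plus on the summand corresponding to
$D_{12}$.
\end{itemize}
\end{theorem}

The entries of \eqref{Dt} other than $d_2$ are called $\tilde d_1^*$,
$\tilde d_4$ and $\tilde d_3^*$ in \cite{KS}. The theorem there also asserts
that they can be written in terms of $d_1,d_2,d_3$, which is what \eqref{Dt}
does. The two signs in $\pm\Delta$ are the same as in \cite[Section 7]{KS}.

The proof in \cite{KS} computes $\tilde D^*\tilde D$ in components for a general
ansatz, solves for the coefficients, and then finds the splitting. We take the
resulting formula \eqref{Dt} and prove the splitting first. We keep the
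anti-self-dual part of $\sigma\in S$ as a triple of 2-forms, instead of
converting it to a metric perturbation. Then $d_1^*\sigma$ and $d_2\sigma$ both
come from the single formula \eqref{key}, the splitting takes two lines, and the
square follows from that of \eqref{Dpm}. No identity for products of $\Sigma$'s
is needed beyond the quaternion relations. We also never commute covariant
derivatives. So the formula for $\tilde D^*\tilde D$, which \cite{KS} derives
with commuting partial derivatives, is obtained exactly on a curved background.
Section~\ref{sec:unique}, which the three proofs do not use, recovers the
uniqueness of $\tilde D$ observed in \cite{KS}.

Let us say what is taken from elsewhere. The theorems, the inner products and
the maps $\tilde D,T_1,T_2$ are all from \cite{KS}, and the map $J$ is from
\cite{BK}. The $4+12$ splitting first appeared, in spinor notation, in the work
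of Krasnov and Shtanov \cite{KSh}. Shaw \cite{Sh1,Sh2} has extended it to a
family of gauge-fixings, and has interpreted the two blocks as truncated de Rham
complexes and as Maxwell systems. Viewing such a deformation complex as a
subcomplex of the de Rham complex is due to Goto \cite{Go}, who proved
ellipticity for hyper-K\"ahler structures in general; \eqref{deRham} below is
the four-dimensional case of his complex. The operators \eqref{Dpm} and the
separation of self-dual from anti-self-dual parts are familiar tools for
hyper-K\"ahler triples, see \cite{CC,FLS}. In particular, \cite{FLS} writes the
metric adjoint of $d_1$ as $\Phi d^\dagger$. Only the short derivation is
claimed as new, and it uses no result of these papers beyond the background
recalled above.

\section{\texorpdfstring{Algebra of $E$-valued forms}{Algebra of E-valued forms}}

This section fixes the notation and collects the identities we need. We write
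$(\cdot,\cdot)$ for the pointwise metric pairing, normalised by
$\alpha\wedge\star\beta=(\alpha,\beta)v$ and summed over the $E$ index. The
pointwise and $L^2$ norms are $|\cdot|$ and $\|\cdot\|$. On 2-forms,
$(d^\dagger\beta)_\mu=\nabla^\nu\beta_{\mu\nu}$.

\subsection{The quaternion relations}

Put $(I_i\xi)_\mu=\Sigma^i_\mu{}^\nu\xi_\nu$. The $I_i$ are skew and, after
replacing $\Sigma$ by $-\Sigma$ if necessary, satisfy
$I_iI_j=-\delta_{ij}+\epsilon_{ijk}I_k$. Since $\Sigma^i$ is self-dual and
parallel,
\begin{equation}\label{basic}
\xi\lrcorner\Sigma^i=-I_i\xi,\qquad
\Sigma^i\wedge\xi\wedge\eta=(\xi,I_i\eta)\,v,\qquad
d^\dagger(f\Sigma^i)=I_i\,df .
\end{equation}
For $\xi\in\Lambda^1$ and $a\in E\otimes\Lambda^1$ define
\begin{equation}\label{maps}
(\iota\xi)^i=I_i\xi,\qquad \Phi a=I_ia^i,\qquad (Ja)^i=\epsilon^{ijk}I_ja^k .
\end{equation}
The map $J$ is the $J_1$ of \cite{KS}. Skewness and the quaternion relations
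give
\begin{equation}\label{alg1}
(\iota\xi,a)=-(\xi,\Phi a),\qquad \Phi\iota=-3,\qquad J=-1-\iota\Phi,
\end{equation}
the last because $I_iI_ja^j=-a^i-\epsilon^{ijk}I_ja^k$. It follows that
\begin{equation}\label{alg2}
J\iota=2\iota,\qquad \Phi J=2\Phi,\qquad J^{-1}=-1-\tfrac12\iota\Phi .
\end{equation}

Next define $L:E\otimes\Lambda^1\to E\otimes\Lambda^3$ by
$(La)^i=\epsilon^{ijk}\Sigma^j\wedge a^k$. By \eqref{basic} and \eqref{alg1},
the integrand of \eqref{ip-a} is
\begin{equation}\label{pairing}
-a^i\wedge(Lb)^i=-(a,Jb)\,v=\big[(a,b)-(\Phi a,\Phi b)\big]\,v .
\end{equation}
As $J$ is invertible, this pairing is non-degenerate and $L$ is an isomorphism.

\subsection{\texorpdfstring{The space $S$}{The space S}}

Let $W\subset E\otimes\Lambda^2$ consist of the triples $\psi^{ij}\Sigma^j$ with
$\psi$ symmetric and tracefree. Linearising the condition for a perfect triple
gives
\begin{equation}\label{SW}
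S=\{\sigma:\ \sigma^i\wedge w^i=0\ \text{ for all }w\in W\}.
\end{equation}
So the anti-self-dual part of $\sigma\in S$ is arbitrary, while the matrix of
its self-dual part has only a trace and a skew part:
\begin{equation}\label{param}
\sigma^i=\phi\,\Sigma^i+\epsilon^{ijk}\Sigma^ju^k+s^i,\qquad
\phi\in\Lambda^0,\quad u\in E,\quad s\in E\otimes\Lambda^2_- .
\end{equation}
We write $\sigma=(\phi,u,s)$. The bundle $S$ has rank $1+3+9=13$, and
\begin{equation}\label{normS}
\star\sigma=(\phi,u,-s),\qquad |\sigma|^2=6\phi^2+4|u|^2+|s|^2 .
\end{equation}
Applying the last identity in \eqref{basic} to \eqref{param} gives our main
formula,
\begin{equation}\label{key}
d^\dagger\sigma=\iota\,d\phi+J\,du+d^\dagger s .
\end{equation}

The Hodge Laplacian commutes with $\star$, and
$\Delta(f\Sigma^i)=(\Delta f)\Sigma^i$ because $\Sigma^i$ is parallel. Hence
$\Delta$ preserves $S$, and $\Delta\sigma=(\Delta\phi,\Delta u,\Delta s)$. On
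flat space it is $-\partial^\mu\partial_\mu$.

For comparison, the variables $(h,h^i,\tilde h)$ of \cite{KS} are related to
ours by
\begin{equation}\label{dict}
h=2\phi,\qquad h^i=\tfrac12u^i,\qquad
s^i_{\mu\nu}=\tilde h_\mu{}^\alpha\Sigma^i_{\alpha\nu}
-\tilde h_\nu{}^\alpha\Sigma^i_{\alpha\mu}.
\end{equation}
The last formula is the standard isomorphism
${\rm Sym}^2_0(\Lambda^1)\cong\Lambda^2_+\otimes\Lambda^2_-$.

\section{Ellipticity of the complex}

We now prove Theorem~\ref{A}. The last two definitions in \eqref{ops} read
$Ld_2\sigma=d\sigma$ and $(d_3a)v=d(La)$. So $d_2$ is well defined, and $L$
identifies \eqref{complex} with
\begin{equation}\label{deRham}
TM\xrightarrow{\ -d\iota\ }S\xrightarrow{\ d\ }E\otimes\Lambda^3
\xrightarrow{\ d\ }E\otimes\Lambda^4 .
\end{equation}
The first map takes values in $S$, because $d_1\xi$ is the Lie derivative of
$\Sigma$ and diffeomorphisms preserve perfect triples. The sequence is a complex
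because $d^2=0$.

Fix a covector $k\neq0$. The symbol of $d$ is $k\wedge$. Let $r_1,r_2,r_3$ be
the ranks of the three symbols in \eqref{deRham}.
\begin{itemize}
\item If $k\wedge\iota\xi=0$, then $I_1\xi$ and $I_2\xi$ are both multiples of
$k$. They are orthogonal and of length $|\xi|$, so $\xi=0$. Thus $r_1=4$.
\item If $\beta\in\Lambda^2_-$ and $k\wedge\beta=0$, then $\beta$ is divisible
by $k$, so $|\beta|^2v=-\beta\wedge\beta=0$. The second symbol is therefore
injective on $E\otimes\Lambda^2_-\subset S$, and $r_2\geq9$.
\item The map $k\wedge:\Lambda^3\to\Lambda^4$ is onto, so $r_3=3$.
\end{itemize}
Consecutive symbols compose to zero, so $r_1+r_2\leq13$ and $r_2+r_3\leq12$.
Both must then be equalities, which is exactness at the two middle terms. The
first symbol is injective and the last is surjective, so Theorem~\ref{A} is
proved.

\section{Adjoints and the Einstein equations}

Here we integrate by parts in \eqref{deRham}, with one factor compactly
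supported. From \eqref{pairing} and $Ld_2=d$ we get
\begin{equation}\label{parts}
\langle a,d_2\tau\rangle=-\int a^i\wedge d\tau^i=-\int da^i\wedge\tau^i,
\qquad \tau\in S .
\end{equation}
Whatever the inner product on $S$, this shows that $d_2^*a=0$ if and only if
$da$ wedges to zero with all of $S$. By \eqref{SW} and non-degeneracy of the
wedge pairing, that means $da\in W$. On the other hand, the linearisations of
the two equations \eqref{pleb} at $A=0$, $\Psi=0$ are $a=d_2\sigma$ and
$da\in W$. This proves Theorem~\ref{B}.

We record two formulas for the next section. By \eqref{pairing}, equation
\eqref{parts} says that $\int(a,Jd_2\tau)v=\int(da,\star\tau)v$. Similarly,
$\int\chi^i\,d(La)^i=-\int d\chi^i\wedge(La)^i=\langle d\chi,a\rangle$ for
$\chi\in E$. Therefore
\begin{equation}\label{d2d3}
d_2\sigma=J^{-1}d^\dagger{\star\sigma},\qquad d_3^*\chi=d\chi .
\end{equation}

\section{The twisted operator and its splitting}

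This section proves Theorem~\ref{C}. The inner product on $S$ is
\begin{equation}\label{ip-S}
\langle\sigma,\sigma\rangle=\int\big(\phi^2+2|u|^2+\tfrac12|s|^2\big)\,v .
\end{equation}

\subsection{\texorpdfstring{The operators $d_1^*$ and $d_2$}{The first two operators}}

By \eqref{normS}, $\langle\sigma,\tau\rangle=\frac12\int(\hat\sigma,\tau)v$ with
$\hat\sigma=(\frac13\phi,u,s)$. Since $d_1=-d\iota$, this gives
$d_1^*\sigma=\frac12\Phi d^\dagger\hat\sigma$. We now insert \eqref{key} here
and in \eqref{d2d3}, and use \eqref{alg1} and \eqref{alg2}. With the
abbreviation $\theta=d\phi+\Phi d^\dagger s$, the result is
\begin{align}
d_1^*\sigma&=\tfrac12\Phi\big(\tfrac13\iota\,d\phi+J\,du+d^\dagger s\big)
=\Phi du-d\phi+\tfrac12\theta,\label{e1}\\
d_2\sigma&=J^{-1}\big(\iota\,d\phi+J\,du-d^\dagger s\big)
=du+d^\dagger s+\tfrac12\iota\theta .\label{e2}
\end{align}
Applying $\Phi$ to the second line gives
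\begin{equation}\label{e3}
\Phi d_2\sigma=\Phi du-d\phi-\tfrac12\theta .
\end{equation}
Hence $(d_1^*-\Phi d_2)\sigma=\theta$, and $(\xi,a)=\tilde D(\sigma,\chi)$ has
the components
\begin{equation}\label{e4}
\xi=\tfrac1{\sqrt2}\,\theta-\Phi d\chi,\qquad
a=d_2\sigma+\tfrac1{\sqrt2}\,Jd\chi .
\end{equation}

\subsection{The splitting}

Equations \eqref{e2} and \eqref{e3} show which two combinations of $\xi$ and $a$
are free of $\theta$. They define
\[
T_2(\xi,a)=(\omega,\Omega)
=\big(\xi+\sqrt2\,\Phi a,\ a-\tfrac1{\sqrt2}\,\iota\xi\big).
\]
Expanding the squares with \eqref{alg1}, we find
\begin{equation}\label{iso}
|\Omega|^2-\tfrac12|\omega|^2=|\xi|^2+|a|^2-|\Phi a|^2 .
\end{equation}
By \eqref{pairing}, the right-hand side is the quadratic form of the inner
product on $TM\oplus(E\otimes\Lambda^1)$. It is non-degenerate, so $T_2$ is
invertible.

Put $u_\pm=u\pm\frac1{\sqrt2}\chi$, and let $T_1$ be the change of variables
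$(\phi,u_+,u_-,s)\mapsto(\sigma,\chi)$. Substitute \eqref{e4} into $T_2$. Using
\eqref{e3} and $\Phi J=2\Phi$ for $\omega$, and \eqref{e2} and $J+\iota\Phi=-1$
for $\Omega$, we get
\begin{align}
\omega&=\sqrt2\,(\Phi du-d\phi)+\Phi d\chi
=\sqrt2\,(\Phi du_+-d\phi)=:D_4(\phi,u_+),\label{D4}\\
\Omega&=du+d^\dagger s-\tfrac1{\sqrt2}\,d\chi
=du_-+d^\dagger s=:D_{12}(u_-,s).\label{D12}
\end{align}
This is the splitting $T_2\tilde DT_1=D_4\oplus D_{12}$. In the variables
\eqref{dict}, the two blocks are exactly the operators $D_4,D_{12}$ of
\cite{KS}. By \eqref{basic}, they are also copies of \eqref{Dpm}:
\begin{equation}\label{blocks}
D_4(\phi,u_+)=\sqrt2\,\cD_+(-\phi,\,u_+^i\Sigma^i),\qquad
D_{12}(u_-,s)^i=\cD_-(u_-^i,\,s^i).
\end{equation}

It is classical that $\cD_\pm$ is the Dirac operator twisted by $S_\pm$, under
the identifications $\Lambda^0\oplus\Lambda^2_\pm\cong S_\pm\otimes S_\pm$ and
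$\Lambda^1\cong S_\mp\otimes S_\pm$ of complexified bundles \cite{AHS}. Indeed,
each of these operators is $\nabla$ followed by an equivariant map, and is
non-zero on both summands. The representation $\Lambda^1$ occurs just once in
each of $\Lambda^1\otimes\Lambda^0$ and $\Lambda^1\otimes\Lambda^2_\pm$. So the
two operators agree after rescaling the identification on each summand. Since
the parallel frame $\Sigma^i$ identifies $E$ with $S_+^2$, the blocks
\eqref{blocks} are the Dirac operators named in the theorem.

\subsection{The square}

Let $f\in\Lambda^0$ and $\beta\in\Lambda^2_\pm$ have compact support. Then $df$
and $d^\dagger\beta$ are $L^2$-orthogonal, and $|d\beta|=|d^\dagger\beta|$
because $\star\beta=\pm\beta$. Hence
\begin{equation}\label{hodge}
\|\cD_\pm(f,\beta)\|^2
=\int\big[f\Delta f+\tfrac12(\beta,\Delta\beta)\big]\,v .
\end{equation}
For compactly supported $x=(\sigma,\chi)$, equations \eqref{iso},
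\eqref{blocks} and \eqref{hodge} give
\[
\langle\tilde Dx,\tilde Dx\rangle=\|\Omega\|^2-\tfrac12\|\omega\|^2
=\int\big[(u_-,\Delta u_-)+\tfrac12(s,\Delta s)
-\phi\Delta\phi-(u_+,\Delta u_+)\big]\,v .
\]
Since $2|u|^2+|\chi|^2=|u_+|^2+|u_-|^2$, we also have
\[
\langle x,x\rangle=\int\big[|u_-|^2+\tfrac12|s|^2+\phi^2+|u_+|^2\big]\,v .
\]
Polarising, we conclude that $\tilde D^*\tilde D$ equals $\Delta$ on $(u_-,s)$
and $-\Delta$ on $(\phi,u_+)$. In particular the symbol of $\tilde D$ is
injective. Both bundles have rank $16$, so $\tilde D$ is elliptic. This
completes the proof of Theorem~\ref{C}.

\section{Uniqueness of the twisted operator}\label{sec:unique}

Two further observations of \cite{KS} are that a twisting is necessary and that
it is essentially unique. Both follow from the formulas above.

\subsection{The untwisted operator}

Consider $D(\sigma,\chi)=(d_1^*\sigma,\,d_2\sigma+d_3^*\chi)$, with the inner
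product \eqref{ip-a}. By \eqref{d2d3} and \eqref{e2},
$d_3^*\chi=d_2(0,\chi,0)$. So the symbol of $D$ has rank at most $4+9=13$,
whatever the inner product on $S$. Thus $D$ is not even elliptic, and $D^*D$
cannot be $\pm\Delta$.

\subsection{The general twisting}

Call a first-order operator {\bf natural} if it is $\nabla$ followed by a fixed
${\rm SO}(4)$-equivariant linear map, where $E\cong\Lambda^2_+$. This is the
class of operators considered in \cite{KS}.

\begin{proposition}
Give $S$ the inner product
$\int(\beta_1\phi^2+\beta_2|u|^2+\frac12\beta_3|s|^2)v$ with constants
$\beta_1,\beta_2,\beta_3>0$, and keep the other inner products. Let
$D'=\left(\begin{smallmatrix}P&P'\\ d_2&Q\end{smallmatrix}\right)$ be natural,
with $P$ a constant linear combination of $d_1^*$ and $\Phi d_2$. Suppose that
$D'^*D'=K\Delta$ for a bundle map $K$ with $K^2=1$. Then the inner product is
\eqref{ip-S}, and $D'=\tilde D$ up to the signs of $\chi$ and of the first row.
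\end{proposition}

\begin{proof}
Replace $\nabla$ by a unit covector $k$. The resulting pointwise quadratic form
$q(x)=\langle D'(k)x,D'(k)x\rangle$ equals $\langle x,Kx\rangle$. It is
independent of $k$, and hence ${\rm SO}(4)$-invariant. The same is true of the
form $\tilde q$ defined by $\tilde D$. By Schur's lemma, an invariant form
couples neither $\phi$ nor $s$ to any other component, and on $s$ it is a
multiple of $|s|^2$.

Let $z=-\Phi(k\lrcorner s)$ be the symbol of $\Phi d^\dagger s$. The map
$s\mapsto z$ has a kernel, as $9>4$. It is also onto $\Lambda^1$, because
$k\lrcorner\Lambda^2_-=k^\perp$ and the hyperplanes $I_1k^\perp$, $I_2k^\perp$
are distinct.

We have $P\sigma=\alpha_1d\phi+\alpha_2\Phi du+\alpha_3\Phi d^\dagger s$ for
some constants. On $S$, therefore,
\[
q-\tilde q=|\alpha_1\phi k+\alpha_2u^iI_ik+\alpha_3z|^2-\tfrac12|\phi k+z|^2 .
\]
The term $(\alpha_3^2-\frac12)|z|^2$ is degenerate and a multiple of $|s|^2$, so
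it vanishes. Changing the sign of the first row if necessary, we may take
$\alpha_3=1/\sqrt2$. The terms linear in $z$ must also vanish, which gives
$\alpha_1=1/\sqrt2$ and $\alpha_2=0$. So $P\sigma=\theta/\sqrt2$ and
$q=\tilde q$ on $S$.

It follows that $K$ acts as $-1/\beta_1$ on $\phi$ and as $1/\beta_3$ on $s$.
Hence $\beta_1=\beta_3=1$, and the calculation \eqref{e1} now gives
$d_1^*\sigma=\frac12\beta_2\Phi du-d\phi+\frac12\theta$. For $\theta$ to be a
combination of this and \eqref{e3} we need $\beta_2=2$.

Finally, $E\otimes\Lambda^1$ has two inequivalent irreducible summands, one of
which is $\Lambda^1$. So naturality gives
\[
T_2D'(0,\chi)=\big(\sqrt2\,\nu\,\Phi d\chi,\
\lambda\,d\chi+\mu\,\iota\Phi d\chi\big)
\]
for constants $\lambda,\mu,\nu$. By \eqref{iso}, the term of $q$ coupling $s$ to
$\chi$ is $-2\mu(z,\chi^iI_ik)$, so $\mu=0$. On the components $(u,\chi)$ we
then have
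\[
q=|u+\lambda\chi|^2-|u+\nu\chi|^2,\qquad
K=\begin{pmatrix}0&\frac12(\lambda-\nu)\\ \lambda-\nu&\lambda^2-\nu^2
\end{pmatrix}.
\]
The condition $K^2=1$ forces $\nu=-\lambda=\pm1/\sqrt2$. Up to the sign of
$\chi$, these are the values in \eqref{D4} and \eqref{D12}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} M.~F.~Atiyah, N.~J.~Hitchin and I.~M.~Singer,
\emph{Self-duality in four-dimensional Riemannian geometry},
Proc. Roy. Soc. London A {\bf 362} (1978), 425--461.

\bibitem{BK} N.~Bhoja and K.~Krasnov,
\emph{SU(2) structures in four dimensions and Plebanski formalism for GR},
arXiv preprint (2024).

\bibitem{CC} G.~Chen and X.~Chen,
\emph{Gravitational instantons with faster than quadratic curvature decay (II)},
arXiv:1508.07908.

\bibitem{FLS} J.~Fine, J.~D.~Lotay and M.~Singer,
\emph{The space of hyperk\"ahler metrics on a 4-manifold with boundary},
arXiv:1603.08170.

\bibitem{Go} R.~Goto,
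\emph{Moduli spaces of topological calibrations, Calabi-Yau, HyperK\"ahler,
$G_2$ and Spin(7) structures}, arXiv:math/0112197.

\bibitem{KS} K.~Krasnov and A.~Shaw,
\emph{Pleba\'nski complex}, arXiv:2502.19027.

\bibitem{KSh} K.~Krasnov and Y.~Shtanov,
\emph{Chiral perturbation theory for GR}, arXiv:2007.00995.

\bibitem{Pl} J.~F.~Pleba\'nski,
\emph{On the separation of Einsteinian substructures},
J. Math. Phys. {\bf 18} (1977), 2511--2520.

\bibitem{Sh1} A.~Shaw,
\emph{General Relativity via differential forms: explorations in Pleba\'nski's
formalism for GR}, PhD thesis, University of Nottingham, arXiv:2604.20772.

\bibitem{Sh2} A.~Shaw,
\emph{Hyperbolic chiral numerical schemes for General Relativity},
arXiv:2611.26325.

\end{thebibliography}

\end{document}
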